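\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mI}{\mathbb I}
\newcommand{\sL}{\mathscr L}
\newcommand{\sF}{\mathscr F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Supercritical SDEs below the exponent $1-\alpha/2$]
{Strong well-posedness of supercritical SDEs below the H\"older exponent $1-\alpha/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the SDE
$$
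\dif X_t=\sigma_t(X_{t-})\dif Z_t+(b_t(X_t)+v)\dif t,\quad X_0=x\in\R^d,
$$
where $Z$ is a non-degenerate $\alpha$-stable-like process with $\alpha\in(0,1)$, $\sigma$ is Lipschitz and elliptic, $b$ is bounded and $\beta$-H\"older in space, and $v$ is a constant vector. Strong well-posedness is known for $\beta>1-\alpha/2$. We prove that, for every such $b$ and every $x$, it holds for almost every $v$ as soon as $\beta>\max\{1/2,1-\alpha\}$. This exponent is optimal for $d\geq2$. When $\alpha\leq1/2$ it coincides with the threshold for weak well-posedness. We also bound the Hausdorff dimension of the set of exceptional $v$. When $d\geq2$ and $\alpha\geq1/2$, its largest possible value is $d-(2\beta-1)/(1-\alpha)$ for $1/2<\beta<1-\alpha/2$.

\medskip
\noindent{\bf AMS 2020 Mathematics Subject Classification:} Primary: 60H10, 35R09; Secondary: 60G51, 60H50
\end{abstract}
\maketitle

\section{Introduction}

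This paper determines how much H\"older regularity a drift needs for a supercritical stochastic differential equation to be strongly well-posed once a typical constant has been added to it. The equation is
\begin{equation}\label{SDE}
\dif X_t=\sigma_t(X_{t-})\dif Z_t+(b_t(X_t)+v)\dif t,
\end{equation}
where $v\in\R^d$, the coefficients $\sigma$ and $b$ are Borel functions on $\R_+\times\R^d$, and $Z$ is a L\'evy process in $\R^d$ with L\'evy measure $\nu$ and no Gaussian part.

Our assumptions are those of Chen, Zhang and Zhao \cite{CZZ}, apart from the range of $\beta$. For $\alpha\in(0,2)$, a non-degenerate $\alpha$-stable measure is one that reads $r^{-1-\alpha}\dif r\,\Sigma(\dif\theta)$ in polar coordinates, where $\Sigma$ is a finite measure on the sphere whose support spans $\R^d$. We suppose that for two such measures $\nu_1,\nu_2$, some $\beta\in(0,1)$ and some $\Lambda\geq1$,
\begin{gather}
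\nu_1\leq\nu\leq\nu_2\quad\hbox{on the unit ball},\label{C0}\\
|b_t(x)|\leq\Lambda,\qquad |b_t(x)-b_t(y)|\leq\Lambda|x-y|^\beta,\label{C1}\\
\Lambda^{-1}|\xi|\leq|\sigma_t(x)\xi|\leq\Lambda|\xi|,\qquad
\|\sigma_t(x)-\sigma_t(y)\|\leq\Lambda|x-y|.\label{C2}
\end{gather}
The noise may be asymmetric or cylindrical.

Let $E_x$ be the set of $v$ for which pathwise uniqueness fails, on some bounded time interval, for \eqref{SDE} with $X_0=x$. Weak solutions always exist, so the Yamada--Watanabe theorem \cite{Ku} gives a unique strong solution whenever $v\notin E_x$. Let $E_{\rm ac}$ be the set of $v$ for which pathwise uniqueness fails for some absolutely continuous initial law. Put
$$
\kappa:=2-\alpha-2\beta,\qquad
\beta_*:=\begin{cases}1-\alpha,&0<\alpha\leq1/2,\\ 1/2,&1/2\leq\alpha\leq1,\\ 1-\alpha/2,&1\leq\alpha<2.\end{cases}
$$
By \cite{CZZ}, $E_x$ is empty if $\beta>1-\alpha/2$. Our main result treats smaller exponents. We write $\dim$ for Hausdorff dimension.

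\begin{theorem}\label{Th1}
Let $\alpha\in(0,1)$ and $\beta_*<\beta\leq1-\alpha/2$. Under \eqref{C0}--\eqref{C2}, for every $x\in\R^d$,
$$
\dim E_x\leq d-1+\frac{\kappa}{\alpha\wedge(1-\alpha)}<d.
$$
In particular, for Lebesgue almost every $v$, SDE \eqref{SDE} has a unique strong solution starting from $x$. If $\sigma$ is the identity matrix $\mI$, then also $\dim E_{\rm ac}\leq d-1+\kappa/(1-\alpha)$.
\end{theorem}

\begin{theorem}\label{Th2}
Let $d\geq2$ and $\sigma=\mI$, and assume \eqref{C0}.
\begin{enumerate}
\item[(i)] If $\alpha\in(0,2)$ and $0<\beta<\beta_*$, there is a divergence-free $b$ satisfying \eqref{C1} for some $\Lambda$ such that $E_0$ has full Lebesgue measure.
\item[(ii)] If $\alpha\in(0,1)$ and $\beta_*<\beta<1-\alpha/2$, there is such a $b$ with
$\dim(E_0\cap E_{\rm ac})\geq d-1+\kappa/(1-\alpha)$.
\end{enumerate}
\end{theorem}

Thus, for $d\geq2$ and all $\alpha\in(0,2)$, $\beta_*$ is the critical exponent for strong well-posedness for almost every $v$. In the range of (ii), the bound on $\dim E_{\rm ac}$ is attained for all $\alpha<1$, and the bound on $\dim E_x$ is attained for $1/2\leq\alpha<1$.

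\begin{remark}\rm
Theorem \ref{Th1} applies to each individual drift, autonomous or not, and asks nothing of its divergence. If $\sigma=\mI$, changing $v$ amounts to changing the linear term in the L\'evy--Khintchine formula of $Z$. The conclusion then holds for almost every L\'evy process with the given L\'evy measure.
\end{remark}

\begin{remark}\rm
Absorbing an exceptional $v$ into $b$ shows that, for $d\geq2$, the exponent $1-\alpha/2$ cannot be lowered when $v$ is prescribed. We do not treat the endpoint $\beta=\beta_*$, and for $\alpha<1/2$ we do not determine the largest value of $\dim E_x$. The drifts in Theorem \ref{Th2} depend on time.
\end{remark}

For Brownian noise, bounded measurable drifts give unique strong solutions by the theorems of Zvonkin \cite{Zv} and Veretennikov \cite{Ve}. For stable noise, Tanaka, Tsuchiya and Watanabe \cite{TTW} found that uniqueness can fail when $\beta<1-\alpha$. Priola \cite{Pr1,Pr2} obtained pathwise uniqueness for $\alpha\geq1$ and $\beta>1-\alpha/2$, and asked about the supercritical case $\alpha<1$. After the partial answer of Chen, Song and Zhang \cite{CSZ}, this was settled in \cite{CZZ}. The published version of that paper also proves weak uniqueness for $\beta>(1-\alpha)^+$. See \cite{SX,LZ} for later developments. To our knowledge, no earlier result gives strong solutions for general multidimensional H\"older drifts with $1-\alpha<\beta<1-\alpha/2$. For $\alpha\leq1/2$, Theorem \ref{Th1} fills this whole interval for almost every $v$.

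The exponent $1/2$ reflects a known principle: motion at non-zero speed averages the oscillations of a vector field. It underlies the velocity averaging lemmas \cite{GLPS} and the work of Champagnat and Jabin \cite{CJ} on Newton's equation with forces in $H^{3/4}$. Colombo, Hess-Childs and Rowan \cite{CHR} identified $1/2$ as the uniqueness threshold for ODEs with random fields of multiscale finite range, away from their zeros. There the cancellations come from the randomness of the field, whereas here $b$ is arbitrary. Generic perturbations in infinite-dimensional path spaces were studied by Galeati and Gubinelli \cite{GG}. In the opposite direction, Hess-Childs and Rowan \cite{HR} proved pathwise non-uniqueness for Brownian, fractional Brownian and other H\"older continuous noises, with drifts of regularity below $1/2$. The cascade of random shears behind Theorem \ref{Th2} is their idea. We use different shears, which follow many values of $v$ at once and reach exponents above $1/2$.

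\medskip
Let us explain the proof of Theorem \ref{Th1}. Zvonkin's transform uses the solution $u^v$ of the Kolmogorov equation with source $b$. For pathwise uniqueness we need a bounded gradient and slightly more than $1+\alpha/2$ derivatives in $L^2$. For fixed $v$ only $\alpha+\beta$ derivatives are available. However, the model symbol $(|\xi|^\alpha+{\rm i}(\tau+v\cdot\xi))^{-1}$ is as large as $|\xi|^{-\alpha}$ only when $v$ lies in a slab of width $|\xi|^{\alpha-1}$. In mean square over $v$ one may therefore hope for $(1-\alpha)/2$ further derivatives, which suffices when $\beta>1/2$.

We establish this gain for rough coefficients in Theorem \ref{Aver}. The proof combines the dyadic energy method of \cite{CZZ} with a multiplier of the kind used by Jabin, Lin and Tadmor \cite{JLT} and Ars\'enio and Lerner \cite{AL}. We pass to the SDE through maximal functions and a logarithmic estimate, following Crippa and De Lellis \cite{CD} and Zhang \cite{Zh}. This step needs a density, which is absent at time zero, so the initial time is handled by rescaling.

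\medskip
Section 2 contains a Bernstein inequality and a commutator estimate for variable $\sigma$. Section 3 gives the estimates for the Kolmogorov equation. Theorems \ref{Th1} and \ref{Th2} are proved in Sections 4 and 5.

Throughout, $B_R$ is the closed ball of radius $R$ about $0$, $[\cdot]_\beta$ is the H\"older seminorm, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. The positive constants $c,C$ may vary from line to line, and $A\lesssim B$ means $A\leq CB$.

\section{Preliminary}

Fix a smooth radial $\chi:\R^d\to[0,1]$, equal to $1$ on $B_1$ and supported in $B_{3/2}$. Let
$$
S_j:=\chi(2^{-j}D),\qquad \Pi_{-1}:=S_{-1},\qquad \Pi_j:=S_j-S_{j-1}\quad(j\geq0),
$$
and $\|f\|_{B^\theta_{p,\infty}}:=\sup_{j\geq-1}2^{j\theta}\|\Pi_jf\|_p$. The $L^2$-Sobolev spaces are denoted by $H^a$. We use the Besov embeddings and the following standard bounds (see \cite{BCD}):
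\begin{gather*}
\|\nabla^k\Pi_jf\|_p\lesssim2^{jk}\|\Pi_jf\|_p,\qquad
2^j\|\Pi_jf\|_p\lesssim\|\nabla\Pi_jf\|_p\quad(j\geq0),\\
\|b-S_jb\|_\infty\lesssim2^{-j\beta}[b]_\beta,\qquad
\|\nabla S_jb\|_\infty\lesssim2^{j(1-\beta)}[b]_\beta.
\end{gather*}

The analytic estimates are proved under the following hypothesis. It will hold after the large jumps are removed, and it survives magnification.

\medskip\noindent
{\bf (H)} $\alpha\in(0,1)$ and $\beta\in(1-\alpha,1)$. The measure $\nu$ has compact support and $1_{B_{1/\Lambda}}\nu_1\leq\nu\leq\nu_2$. The drift $b$ is bounded and $[b_t]_\beta\leq\Lambda$. We have $\Lambda^{-1}|\xi|\leq|\sigma_t(x)\xi|\leq\Lambda|\xi|$, and $\sigma_t$ is $L$-Lipschitz, where
$$
L|z|\leq1/2\ \hbox{ on }{\rm supp}\,\nu,\qquad L_\nu:=L\int|z|\nu(\dif z)\leq\Lambda.
$$

Under (H), constants depend only on $d,\alpha,\beta,\Lambda,\nu_1,\nu_2$ and on the exponents and times named in each statement. They do not depend on $\|b\|_\infty$ or on the size of ${\rm supp}\,\nu$.

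We often suppress $t$. Write
$$
\psi_z(x):=x+\sigma(x)z,\qquad \sL f:=\int(f\circ\psi_z-f)\,\nu(\dif z).
$$
For $z\in{\rm supp}\,\nu$ and $r\in[0,1]$, the map $\psi_{rz}$ is bi-Lipschitz with constant $2$, and its Jacobian is $1+O(L|z|)$. A change of variables and Taylor's formula give
\begin{equation}\label{comp}
\begin{gathered}
\big|\|f\circ\psi_z\|_p^p-\|f\|_p^p\big|\lesssim L|z|\|f\|_p^p,\qquad
\|f\circ\psi_z-f\|_p\lesssim|z|\|\nabla f\|_p,\\
\|f\circ\psi_z-f-\sigma z\cdot\nabla f\|_p\lesssim|z|^2\|\nabla^2f\|_p.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{upper}
\|\sL\Pi_jf\|_p\lesssim\int(1\wedge2^j|z|)\,\nu_2(\dif z)\,\|\Pi_jf\|_p\lesssim2^{j\alpha}\|\Pi_jf\|_p.
\end{equation}

The next inequality is proved in \cite{CZZ} for constant $\sigma$ and $p>2$. We also need $p$ close to $1$.

\begin{lemma}\label{Bern}
Assume {\rm(H)} and let $p\in(1,\infty)$. For real $f\in L^p$, $j\geq-1$ and $g=\Pi_jf$,
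$$
\int|g|^{p-2}g\,\sL g\,\dif x\leq(C-c2^{j\alpha})\|g\|_p^p.
$$
\end{lemma}

\begin{proof}
Let $\|g\|_p=1$. Taylor's formula gives
$$
F(a,a'):=|a'|^p-|a|^p-p|a|^{p-2}a(a'-a)\geq c|a'-a|^2(|a|+|a'|)^{p-2}.
$$
Hence $\int F(g,g\circ\psi_z)\dif x\geq c\|g\circ\psi_z-g\|_p^{p\vee2}$. This is immediate for $p\geq2$ and follows from H\"older's inequality for $p<2$. By \eqref{comp},
$$
p\int|g|^{p-2}g\,\sL g\,\dif x\leq CL_\nu-c\int\|g\circ\psi_z-g\|_p^{p\vee2}\nu(\dif z).
$$
This settles $j=-1$. For $j\geq0$ put $\rho=\eps2^{-j}$ with $\eps\leq1/\Lambda$. The shell $\{\rho/2<|z|\leq\rho\}$ has $\nu_1$-measure $c\rho^{-\alpha}$. Let $\bar\nu$ be the normalized restriction of $\nu_1$ to it. Non-degeneracy and ellipticity give $\int|\xi\cdot\sigma(x)z|^p\bar\nu(\dif z)\geq c\rho^p|\xi|^p$ for all $x$ and $\xi$. Taking $\xi=\nabla g(x)$ and using \eqref{comp}, we get
$$
\Big(\int\|g\circ\psi_z-g\|_p^p\,\bar\nu(\dif z)\Big)^{1/p}
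\geq c\rho\|\nabla g\|_p-C\rho^2\|\nabla^2g\|_p\geq c\eps-C\eps^2.
$$
Fix $\eps$ so that the right side is positive and apply Jensen's inequality.
\end{proof}

Next we estimate the commutator
$$
\cR_ju:=\Pi_j(\sL u+b\cdot\nabla u)-(\sL+S_jb\cdot\nabla)\Pi_ju.
$$

\begin{lemma}\label{Comm}
Assume {\rm(H)}. Let $p\in(1,\infty)$, $\theta\in(1-\beta,\alpha+\beta)$ and
$\eps:=\frac12\min\{\alpha+\beta-\theta,\ \theta+\beta-1,\ \alpha+\beta-1\}$. For Schwartz functions $u$ and $j\geq-1$,
$$
\|\cR_ju\|_p\lesssim2^{j(\alpha-\theta-\eps)}\|u\|_{B^\theta_{p,\infty}}.
$$
\end{lemma}

\begin{proof}
Let $h_j$ be the kernel of $\Pi_j$ and $J_z$ the Jacobian of $\psi_z$. The value of $\Pi_j(f\circ\psi_z)-(\Pi_jf)\circ\psi_z$ at $x$ equals each of
\begin{gather*}
\int h_j(y)\big[f(\psi_z(x-y))-f(\psi_z(x)-y)\big]\dif y,\\
\int\big[h_j(x-y)-h_j(\psi_z(x)-\psi_z(y))J_z(y)\big]f(\psi_z(y))\dif y.
\end{gather*}
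In the first integral, the two arguments of $f$ differ by at most $L|z||y|$, and their convex combinations are bi-Lipschitz functions of $x$ with constant $2$. Its $L^p$-norm is therefore at most $CL|z|2^{-j}\|\nabla f\|_p$. In the second, the mean value theorem bounds the bracket by $CL|z|2^{jd}(1+2^j|x-y|)^{-d-1}$, so the norm is at most $CL|z|\|f\|_p$. Integrating in $z$ gives, for $u_k:=\Pi_ku$,
$$
\|[\Pi_j,\sL]u_k\|_p\lesssim2^{k-j\vee k}\|u_k\|_p.
$$

The drift part of $\cR_ju_k$ is $[\Pi_j,b]\cdot\nabla u_k+(b-S_jb)\cdot\Pi_j\nabla u_k$. Since $\int|h_j(y)||y|^\beta\dif y\lesssim2^{-j\beta}$, its norm is at most $C2^{k-j\beta}\|u_k\|_p$. If $k\geq j+4$, Fourier supports show that it equals $\Pi_j((b-S_{k-3}b)\cdot\nabla u_k)$, whose norm is at most $C2^{k-k\beta}\|u_k\|_p$. Altogether,
$$
2^{j(\theta-\alpha)}\|\cR_ju\|_p\lesssim\|u\|_{B^\theta_{p,\infty}}
\sum_{k\geq-1}2^{j(\theta-\alpha)+k(1-\theta)-\beta(j\vee k)}.
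$$
The exponent equals $-(j-k)(\alpha+\beta-\theta)-k(\alpha+\beta-1)$ for $k\leq j$, and $-(k-j)(\theta+\beta-1)-j(\alpha+\beta-1)$ for $k\geq j$. In both cases it is at most $C-\eps j-\eps k$.
\end{proof}

We also record a standard compactness fact.

\begin{lemma}\label{Cpt}
Let $Z$ be any L\'evy process and assume \eqref{C1} and \eqref{C2}. Suppose that $b^n\to b$ uniformly, $v_n\to v$ and $t_n\to t$. Let $(X^n,Y^n)$ be a pair of solutions on $[t_n,T]$ with drift $b^n+v_n$ and a common noise, whose initial values converge jointly in law. Then a subsequence converges in law to a pair of solutions of \eqref{SDE} on $[t,T]$ with a common noise.
\end{lemma}

\begin{proof}
Extend the solutions by constants to the left of $t_n$. The coefficients are bounded, so the triples $(X^n,Y^n,Z)$ are tight by Aldous' criterion. In any limit, the increments of $Z$ after a given time are independent of the past of the triple. For coefficients continuous in time, the equations pass to the limit by \cite[Theorem 2.2]{KP}. In general, mollify $1_{r>t}\sigma_r$ and $1_{r>t}(b_r+v)$ in $r$. The error tends to zero in $L^2([0,T];C(B_R))$ for each $R$, so its contribution to the integrals is small in probability, uniformly for large $n$.
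\end{proof}

Taking $b^n$ Lipschitz gives weak existence. The lemma also shows that the supremum of $\E\int_t^T(|X_r-Y_r|\wedge1)\dif r$, over pairs of solutions started from $x$ at time $t$, is upper semicontinuous in $(t,x,v)$. Hence the set of $(t,x,v)$ for which pathwise uniqueness holds is Borel, and so is $E_x$.

\section{Nonlocal parabolic equations}

In this section we assume (H) and consider, on $[0,T]$,
\begin{equation}\label{PDE}
\partial_tu=\sL u+(b+v)\cdot\nabla u-\lambda u+f,\qquad u_0=h,
\end{equation}
where $f$ and $h$ do not depend on $v$. Only a priori estimates will be needed. We therefore suppose that $b$ and $\sigma$ have bounded spatial derivatives of all orders, and that $h$ and the $f_t$ lie in a bounded subset of the Schwartz space.

The Feynman--Kac formula then provides a solution $u=u^v$. Since the jumps are bounded, the displacement of the stochastic flow and its derivatives in $(x,v)$ have bounded moments of all orders, locally uniformly in $v$. Thus $\phi(v)u^v_t(x)$ is a Schwartz function of $(x,v)$, Lipschitz in $t$, for each $\phi\in C_c^\infty(\R^d)$. In particular, the norms absorbed below are finite. Constants in this section do not depend on $v$, on $\lambda$, or on the extra smoothness.

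Put $\lambda_j:=\lambda+2^{j\alpha}$ and $\mathscr A_j:=\sL+S_jb\cdot\nabla-\lambda$. Applying $\Pi_j$ to \eqref{PDE} gives
\begin{equation}\label{block}
\partial_t\Pi_ju=(\mathscr A_j+v\cdot\nabla)\Pi_ju+\Pi_jf+\cR_ju.
\end{equation}
Recall that $\|\nabla S_jb\|_\infty\lesssim2^{j(1-\beta)}$ and $1-\beta<\alpha$. By Lemma \ref{Bern} and integration by parts, there is $\lambda_0\geq1$ such that
\begin{equation}\label{diss}
\int|g|^{p-2}g\,\mathscr A_jg\,\dif x\leq-c\lambda_j\|g\|_p^p
\quad\hbox{for real }g\in\Pi_jL^p\hbox{ and }\lambda\geq\lambda_0.
\end{equation}
We shall enlarge $\lambda_0$ finitely many times, depending on the exponents in use.

\subsection{Estimates for fixed $v$}

\begin{theorem}\label{Fixed}
Let $p,\theta,\eps$ be as in Lemma \ref{Comm}. For $\lambda\geq\lambda_0$,
\begin{equation}\label{Sch}
\sup_t\|u_t\|_{B^\theta_{p,\infty}}\lesssim\|h\|_{B^\theta_{p,\infty}}
+\lambda^{-\eps/\alpha}\sup_t\|f_t\|_{B^\beta_{p,\infty}}.
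\end{equation}
If moreover $f=0$ and $\theta<\alpha$, then
\begin{equation}\label{smooth}
\|u_t\|_{B^\theta_{p,\infty}}\lesssim t^{-\theta/\alpha}\|h\|_p,\qquad
\|u_t\|_{B^{-\alpha}_{p,\infty}}\lesssim\|h\|_p.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{block}, \eqref{diss} and Lemma \ref{Comm},
\begin{equation}\label{Duh}
\|\Pi_ju_t\|_p\leq\e^{-c\lambda_jt}\|\Pi_jh\|_p
+C2^{j(\alpha-\theta-\eps)}\int_0^t\e^{-c\lambda_j(t-r)}
\big(\|f_r\|_{B^\beta_{p,\infty}}+\|u_r\|_{B^\theta_{p,\infty}}\big)\dif r.
\end{equation}
Multiply by $2^{j\theta}$ and use $2^{j(\alpha-\eps)}/\lambda_j\leq\lambda^{-\eps/\alpha}$. For large $\lambda$ the term containing $u$ is absorbed, which proves \eqref{Sch}.

Now let $f=0$, $\theta<\alpha$ and $N:=\sup_tt^{\theta/\alpha}\|u_t\|_{B^\theta_{p,\infty}}$. We have
$$
2^{j\theta}\e^{-c\lambda_jt}\lesssim t^{-\theta/\alpha},\qquad
\int_0^t\e^{-c\lambda_j(t-r)}r^{-\theta/\alpha}\dif r\lesssim\lambda_j^{-1}t^{-\theta/\alpha}.
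$$
So \eqref{Duh} gives $N\lesssim\|h\|_p+\lambda^{-\eps/\alpha}N$, and the first bound in \eqref{smooth} follows. Inserting it into \eqref{Duh} gives the second.
\end{proof}

Set $\|f\|_*:=\sup_t(\|f_t\|_{B^\beta_{2,\infty}}+\|f_t\|_{B^\beta_{\infty,\infty}})$. This dominates the $B^\beta_{p,\infty}$-norm for every $p\geq2$. Apply \eqref{Sch} first with $\theta>1$ and $p>2\vee\frac d{\theta-1}$, and then with $p=2$. For $h=0$ we obtain, with some $\eps_0>0$,
\begin{equation}\label{grad}
\|\nabla u^v\|_\infty\leq C_0\lambda^{-\eps_0}\|f\|_*,\qquad
\sup_t\|u^v_t\|_{H^a}\lesssim\|f\|_*\quad(a<\alpha+\beta).
\end{equation}

\subsection{Averaging over $v$}

For $q\in(0,1)$, call $\mu$ a \emph{$q$-measure with constant $K$} if it has compact support in $\R^d$ and gives mass at most $Kr^{d-1+q}$ to every ball of radius $r$.

\begin{theorem}\label{Aver}
Let $h=0$, $q\in(0,1)$ and $a<\alpha+\beta+q(1-\alpha)/2$. If $\mu$ is a $q$-measure with constant $K$ supported in $B_{R_0}$, then for $\lambda\geq\lambda_0$,
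$$
\int\!\!\int_0^T\|u^v_t\|_{H^a}^2\,\dif t\,\mu(\dif v)\leq CK\|f\|_*^2.
$$
Here $C$ may depend on $R_0$, while $\lambda_0$ is independent of $\mu$.
\end{theorem}

Let $(\xi,\zeta)$ be the Fourier variables of $(x,v)$, and define
$$
\|W\|_{a,r}^2:=\int_0^T\!\!\iint\langle\xi\rangle^{2a}\langle\zeta\rangle^{2r}
|\widehat W_t(\xi,\zeta)|^2\,\dif\xi\,\dif\zeta\,\dif t.
$$
The theorem rests on the following estimate for a single dyadic block.

\begin{lemma}\label{One}
Let $0<r\leq s<1/2$, $\lambda\geq\lambda_0$ and $\varrho:=1\vee(2^j/\lambda_j)$. Let $W=\Pi_jU$, where $U$ is Schwartz in $(x,v)$ and Lipschitz in $t$, and $\Pi_j$ acts in $x$. If
$$
\partial_tW=(\mathscr A_j+v\cdot\nabla_x)W+G,\qquad W_0=0,
$$
then $\lambda_j\varrho^{s-r}\|W\|_{0,r}\lesssim\|G\|_{0,s}$.
\end{lemma}

\begin{proof}
Let $w(t,\zeta)$ and $g(t,\zeta)$ be the $L^2(\dif\xi)$-norms of $\widehat W_t$ and $\widehat G_t$. Double integrals of these functions are taken in $(t,\zeta)$. Put $I:=\iint wg$.

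The operator $v\cdot\nabla_x$ becomes $-\xi\cdot\nabla_\zeta$ in Fourier variables. The operator $\mathscr A_j$ is real and acts in $x$ only, so \eqref{diss} with $p=2$ applies for each $\zeta$, to real and imaginary parts. For a smooth weight $M(\zeta)>0$ of polynomial growth we get
\begin{equation}\label{energy}
\frac12\frac{\dif}{\dif t}\int Mw^2\dif\zeta
\leq\int\big(-c\lambda_jMw^2+2^j|\nabla M|w^2+Mwg\big)\dif\zeta.
\end{equation}
The choice $M=1$ gives
\begin{equation}\label{energy1}
\sup_t\int w^2\dif\zeta+\lambda_j\iint w^2\lesssim I.
\end{equation}

(i) We claim that
\begin{equation}\label{Mor}
\iint_{|\zeta|\leq\rho}w^2\lesssim\lambda_j^{-1}\min\{1,\rho/\varrho\}\,I,\qquad\rho\geq1.
\end{equation}
By \eqref{energy1} we may assume $\varrho>1$, and then $j\geq0$. Let $P$ be the self-adjoint multiplier with symbol
$$
m(\xi,\zeta):=2^{-j}\xi\cdot\zeta\,(\rho^2+|\zeta|^2)^{-1/2}.
$$
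On the support of $\widehat W$ we have $|m|\leq3/2$ and
$$
\xi\cdot\nabla_\zeta m\geq2^{-j}|\xi|^2\rho^2(\rho^2+|\zeta|^2)^{-3/2}
\geq c\,2^j\rho^{-1}1_{|\zeta|\leq\rho}.
$$
Differentiate $\langle PW,W\rangle$ in time. The term $v\cdot\nabla_xW$ contributes the integral of $(\xi\cdot\nabla_\zeta m)|\widehat W|^2$. By \eqref{upper}, the terms $(\sL-\lambda)W$ and $G$ contribute at most $C\int(\lambda_jw^2+wg)\dif\zeta$ in absolute value.

It remains to treat $S_jb\cdot\nabla W$. For fixed $\zeta$, $P$ acts as $-{\rm i}\partial_e$, where $e$ is a vector with $|e|\leq2^{-j}$. For a complex function $V(x)$ and $B=S_jb$, integration by parts gives
$$
2{\rm i}\,{\rm Im}\int\partial_eV\,B\cdot\nabla\bar V\,\dif x
=\int V\big(({\rm div}B)\,\partial_e\bar V-\partial_eB\cdot\nabla\bar V\big)\dif x.
$$
So this term contributes at most $C\|\nabla S_jb\|_\infty\int w^2\dif\zeta\lesssim\lambda_j\int w^2\dif\zeta$. Integrating in time and using \eqref{energy1}, we find $2^j\rho^{-1}\iint_{|\zeta|\leq\rho}w^2\lesssim I$. Together with \eqref{energy1}, this proves \eqref{Mor}.

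(ii) Multiply \eqref{Mor} by $\rho^{-2s}$ and sum over $\rho=1,2,4,\dots$. Since $0<2s<1$,
$$
\iint\langle\zeta\rangle^{-2s}w^2\lesssim\lambda_j^{-1}\varrho^{-2s}I.
$$
By the Cauchy--Schwarz inequality, $I^2\leq\|G\|_{0,s}^2\iint\langle\zeta\rangle^{-2s}w^2$. Hence
\begin{equation}\label{Ibound}
I\lesssim\lambda_j^{-1}\varrho^{-2s}\|G\|_{0,s}^2.
\end{equation}

(iii) Take $M=(K_0^2\varrho^2+|\zeta|^2)^s$ in \eqref{energy}. Then $2^j|\nabla M|\leq\lambda_jM/K_0$, and this term is absorbed if $K_0\geq1$ is a large constant. Since $M\lesssim\varrho^{2s}+M^{1/2}|\zeta|^s$,
$$
\lambda_j\iint Mw^2\lesssim\iint Mwg
\lesssim\varrho^{2s}I+\Big(\iint Mw^2\Big)^{1/2}\|G\|_{0,s}.
$$
By \eqref{Ibound} it follows that $\iint Mw^2\lesssim\lambda_j^{-2}\|G\|_{0,s}^2$. Finally, $M\geq\varrho^{2(s-r)}\langle\zeta\rangle^{2r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Aver}]
Choose $\theta\in(1-\beta,\alpha+\beta)$ and $(1-q)/2<r<s<1/2$ such that $a\leq\theta+(s-r)(1-\alpha)$. Let $U:=\phi(v)u^v$, where $\phi\in C_c^\infty$ equals $1$ on $B_{R_0}$. By \eqref{block}, Lemma \ref{One} applies with $G=G_j:=\phi\,\Pi_jf+\cR_jU$. Since $\cR_j$ commutes with multipliers in $v$, Lemma \ref{Comm} yields
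$$
\|G_j\|_{0,s}\lesssim2^{j(\alpha-\theta-\eps)}\big(\|f\|_*+\|U\|_{\theta,s}\big).
$$
The case $r=s$ of Lemma \ref{One} therefore gives
$$
2^{j\theta}\|\Pi_jU\|_{0,s}\lesssim\lambda^{-\eps/(2\alpha)}2^{-j\eps/2}\big(\|f\|_*+\|U\|_{\theta,s}\big),
$$
where the constant in front of $\|U\|_{\theta,s}$ does not depend on $\phi$. Summing in $j$ and taking $\lambda_0$ large, we obtain $\|U\|_{\theta,s}\lesssim\|f\|_*$. Next,
$$
\lambda_j\varrho^{s-r}\geq\lambda_j^{1-(s-r)}2^{j(s-r)}\geq2^{j(\alpha+(s-r)(1-\alpha))}.
$$
A second use of Lemma \ref{One} gives $2^{ja}\|\Pi_jU\|_{0,r}\lesssim2^{-j\eps}\|f\|_*$, so that $\|U\|_{a,r}\lesssim\|f\|_*$.

The kernel of $(1-\Delta_v)^{-r}$ is bounded by $C|v|^{2r-d}\e^{-|v|/2}$. As $2r+q>1$, its convolution with $\mu$ is bounded by $CK$. Schur's test and duality give the trace inequality $\int|F|^2\dif\mu\leq CK\|F\|_{H^r}^2$. Apply it to $F=(1-\Delta_x)^{a/2}U_t(x,\cdot)$ and integrate in $(t,x)$.
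\end{proof}

\section{Pathwise well-posedness of SDE \eqref{SDE}}

For the next two lemmas we assume (H), and that $Z$ is the sum of its jumps. A superscript $n$ denotes mollification in $x$ at scale $1/n$. For large $n$, the pair $(\sigma^n,b^n)$ satisfies (H) with $2\Lambda$ in place of $\Lambda$. Let $\sL^n$ be the corresponding operator. Then
\begin{equation}\label{err}
\|(\sL-\sL^n)u+(b-b^n)\cdot\nabla u\|_\infty\leq o(1)\|\nabla u\|_\infty\quad\hbox{as }n\to\infty.
\end{equation}

\begin{lemma}\label{Kry}
Let $p\in(1,\infty)$ and $0<t_0\leq T$. Every solution of \eqref{SDE} satisfies
$$
\E h(X_t)\leq C\|h\|_p\quad\hbox{for }t\in[t_0,T]\hbox{ and Borel }h\geq0.
$$
If $X_0$ has a bounded, compactly supported density, one may take $t_0=0$, with $C$ depending on that density.
\end{lemma}

\begin{proof}
It suffices to treat $0\leq h\in C_c^\infty$. Let $u^n\geq0$ solve
$\partial_ru^n+\sL^nu^n+(b^n+v)\cdot\nabla u^n=0$ on $[0,t]$ with $u^n_t=h$. Theorem \ref{Fixed} applies after reversing time and multiplying by an exponential. By \eqref{Sch}, $\sup_n\|\nabla u^n\|_\infty<\infty$. It\^o's formula and \eqref{err} then give $\E h(X_t)=\lim_n\E u^n_0(X_0)$.

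Fix $\theta\in(1-\beta,\alpha)$ and an integer $N>d/\theta$, and put $1/p_i:=(1-i/N)/p$. Then $B^\theta_{p_i,\infty}\subset L^{p_{i+1}}$ for $0\leq i<N$. Using the first bound of \eqref{smooth} on $N$ successive intervals of length $t/N$, we get $\|u^n_0\|_\infty\leq C\|h\|_p$ for $t\geq t_0>0$. For the last assertion, dominate the density by a Schwartz function and use the second bound of \eqref{smooth}.
\end{proof}

Fix $T>0$, $R\geq1$ and $a>1+\alpha/2$, and put $f:=\chi(\cdot/R)b$. Let $u^{n,v}$ be the $\R^d$-valued solution of
$$
\partial_tu+\sL^nu+(b^n+v)\cdot\nabla u-\lambda u+f^n=0,\qquad u_T=0.
$$
Call $\lambda\geq\lambda_0$ \emph{admissible} if $C_0\lambda^{-\eps_0}\|f\|_*\leq1/20$. By \eqref{grad}, this ensures $\|\nabla u^{n,v}\|_\infty\leq1/20$. Define the Borel functions
\begin{equation}\label{AK}
A(v):=\liminf_{n\to\infty}\int_0^T\|u^{n,v}_t\|_{H^a}^2\dif t,\qquad
\cK(v):=A(v)+\lambda\|f\|_*+L_\nu.
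\end{equation}

\begin{lemma}\label{Stab}
Let $\lambda$ be admissible, $0<t_0<T$ and $\Theta\geq3/2$. Let $X,Y$ solve \eqref{SDE} with the same noise, and put $D:=X-Y$. Then
$$
\mP\Big(\sup_{[t_0,T]}|D|>\Theta|D_{t_0}|,\ \sup_{[0,T]}(|X|\vee|Y|)<R\Big)
\leq\frac{C\big(\cK(v)+\sqrt{\cK(v)}\big)}{\log\Theta},
$$
with $C$ independent of $R,\lambda,v,\Theta$. If $X_0=Y_0$ has a bounded, compactly supported density, one may take $t_0=0$, with $C$ depending on that density.
\end{lemma}

\begin{proof}
Write $u=u^{n,v}$, $\Phi_t(x):=x+u_t(x)$ and $g_z:=u\circ\psi_z-u$. Let $\cK_n$ be defined as $\cK(v)$, but without the lower limit. Let $\tilde N$ be the compensated jump measure of $Z$, and $\bar z:=\int z\,\nu(\dif z)$. While $X$ stays in $B_R$, It\^o's formula gives
$$
\dif\Phi_t(X_t)=(v+\lambda u+\sigma\bar z+e_n)(t,X_t)\dif t
+\int(\sigma z+g_z)(t,X_{t-})\tilde N(\dif t,\dif z),
$$
where $e_n:=f-f^n+(\sL-\sL^n)u+(b-b^n)\cdot\nabla u$ tends to zero uniformly. The function $\lambda u+\sigma\bar z$ is Lipschitz in $x$ with constant $C\cK_n$.

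Let $\cM$ be the Hardy--Littlewood maximal operator. Every Lipschitz $g$ satisfies
$|g(x)-g(y)|\lesssim|x-y|(\cM|\nabla g|(x)+\cM|\nabla g|(y))$ for all $x,y$. So the difference $\Gamma_z:=(\sigma z+g_z)(X_{t-})-(\sigma z+g_z)(Y_{t-})$ obeys
\begin{equation}\label{Gam}
\int|\Gamma_z|^2\nu(\dif z)\lesssim|D_{t-}|^2\big(L_\nu+Q_t(X_{t-})+Q_t(Y_{t-})\big),
\quad Q:=\int(\cM|\nabla g_z|)^2\nu(\dif z).
\end{equation}
Choose $\gamma\in(\alpha/2,1)$ and $p>2$ with $1+\gamma+d/2-d/p\leq a$, so that $H^a\subset B^{1+\gamma}_{p,\infty}$. By the chain rule and \eqref{comp},
$$
\|\nabla g_z\|_p\lesssim\sum_j(1\wedge2^j|z|)\|\Pi_j\nabla u\|_p+L|z|\|\nabla u\|_p
\lesssim\big((|z|\wedge1)^\gamma+L|z|\big)\|u\|_{H^a}.
$$
Since $2\gamma>\alpha$, the Minkowski and maximal inequalities give $\|Q_t\|_{p/2}\lesssim\|u_t\|_{H^a}^2$. By Lemma \ref{Kry},
\begin{equation}\label{EQ}
\E\int_{t_0}^T\big(L_\nu+Q_t(X_t)+Q_t(Y_t)\big)\dif t\lesssim\cK_n.
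\end{equation}

Let $\tilde D_t:=\Phi_t(X_t)-\Phi_t(Y_t)$, so that $|\tilde D-D|\leq|D|/20$. For $\delta>0$ put $\Psi(y):=\log(\delta^2+|y|^2)$. Concavity of the logarithm gives
$$
\Psi(y+y')-\Psi(y)\leq\frac{2y\cdot y'+|y'|^2}{\delta^2+|y|^2}.
$$
Let $\varsigma:=T\wedge\inf\{t\geq t_0:|X_t|\vee|Y_t|\geq R\}$. On $[t_0,\varsigma]$, It\^o's formula bounds $\Psi(\tilde D_t)-\Psi(\tilde D_{t_0})$ by the sum of three terms. The drift term is at most $C\cK_n+2T\|e_n\|_\infty/\delta$. The second term is the sum over the jumps of $|\Gamma_z|^2/(\delta^2+|\tilde D_{t-}|^2)$, and by \eqref{Gam} and \eqref{EQ} its mean is at most $C\cK_n$. The third is a martingale whose quadratic variation is at most four times the second. By Doob's inequality,
$$
\E\sup_{[t_0,\varsigma]}\big(\Psi(\tilde D_t)-\Psi(\tilde D_{t_0})\big)
\leq C(\cK_n+\sqrt{\cK_n})+2T\|e_n\|_\infty/\delta.
$$
We have $|\Psi(\tilde D)-\Psi(D)|\leq2\log\frac{20}{19}\leq\frac12\log\Theta$. Apply Markov's inequality and take the lower limit in $n$ to get
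$$
\mP\Big(\sup_{[t_0,\varsigma]}(\delta^2+|D_t|^2)>\Theta^2(\delta^2+|D_{t_0}|^2)\Big)
\leq C\big(\cK(v)+\sqrt{\cK(v)}\big)/\log\Theta.
$$
Now let $\delta\to0$ and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
The condition $\beta>\beta_*$ says that $\kappa<\alpha\wedge(1-\alpha)$. Since $\alpha<1$, $Z$ is the sum of its jumps plus a linear function $z_0t$. Replacing $b$ by $b+\sigma z_0$, we may assume $z_0=0$. Call a jump large if its size exceeds $r_0:=1/(2\Lambda)$. Deleting the large jumps gives the \emph{truncated equation}, which satisfies (H) with a larger $\Lambda$. Steps 1 and 2 concern this equation. Fix $q\in(\kappa/(1-\alpha),1)$, and let $\mu$ be a probability $q$-measure.

\medskip
\emph{Step 1: after the initial time.} We have $\alpha+\beta+q(1-\alpha)/2>1+\alpha/2$, and we fix $a$ between these numbers. For each rational $T>0$ and integer $R\geq1$, choose an admissible $\lambda$ and form $A$ as in \eqref{AK}. Let $E^q$ be the Borel set where one of these countably many functions is infinite. By Theorem \ref{Aver} and Fatou's lemma, $E^q$ is null for every $q$-measure. Frostman's lemma \cite{Ma} states that a Borel set of dimension greater than $d-1+q$ carries a probability $q$-measure. Thus $\dim E^q\leq d-1+q$.

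Let $v\notin E^q$, and send $\Theta$ and then $R$ to infinity in Lemma \ref{Stab}. We find that two solutions almost surely agree after $t_0>0$ on the event that they agree at $t_0$. Likewise, pathwise uniqueness holds if $X_0$ has a density $\rho_0$, as one sees by conditioning on $\{|X_0|+\rho_0(X_0)\leq N\}$. Both statements hold for any initial time, because restricting the time interval can only decrease $A$.

\medskip
\emph{Step 2: near the initial time.} Assume also that $q>\kappa/\alpha$. We show that for each initial time and point, pathwise uniqueness holds for $\mu$-almost every $v$. We may take these to be $0$ and $x$. For $k\geq1$ put
$$
\tau:=2^{-k},\qquad \ell:=\tau^{1/\alpha},\qquad \delta:=\ell/\tau=\ell^{1-\alpha},\qquad R:=\ell^{-\epsilon},
$$
where $\epsilon\in(0,1-\alpha)$ will be chosen small. Cover ${\rm supp}\,\mu$ by $O(\delta^{-d})$ disjoint cubes $v_0+\delta[0,1)^d$. For each cube, take a solution of $\dot y_t=b_t(y_t)+v_0$ with $y_0=x$.

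If $v$ belongs to the cube and $X$ is a solution starting from $x$, then $\tilde X_t:=(X_{\tau t}-y_{\tau t})/\ell$ starts from $0$ and solves \eqref{SDE} on $[0,2]$ with
\begin{gather*}
\tilde Z_t=Z_{\tau t}/\ell,\qquad \tilde v=(v-v_0)/\delta,\qquad
\tilde\sigma_t(z)=\sigma_{\tau t}(y_{\tau t}+\ell z),\\
\tilde b_t(z)=\delta^{-1}\big(b_{\tau t}(y_{\tau t}+\ell z)-b_{\tau t}(y_{\tau t})\big).
\end{gather*}
The new L\'evy measure is $\tau\nu(\ell\,\cdot)$, and this scaling fixes $\nu_1$ and $\nu_2$. The constants $L$ and $L_\nu$ become $\ell L$ and $\tau L_\nu$. Also $\tilde b_t(0)=0$ and $[\tilde b_t]_\beta\leq\Lambda\ell^{\alpha+\beta-1}$. So (H) holds uniformly in $k$ and $v_0$, and
$$
\|\chi(\cdot/R)\tilde b\|_*\lesssim\eta:=\ell^{\alpha+\beta-1}R^{d+1}.
$$
For small $\epsilon$ and large $k$, the value $\lambda=\lambda_0$ is therefore admissible.

Choose $a_0<\alpha+\beta$, $a_1<\alpha+\beta+q(1-\alpha)/2$ and $\vartheta\in(0,1)$ such that
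$$
a:=(1-\vartheta)a_0+\vartheta a_1>1+\alpha/2.
$$
This can be done with $\vartheta$ arbitrarily close to $\kappa/(q(1-\alpha))$. Let $u_k^{n,v}$, $A_k(v)$ and $\cK_k(v)$ be the objects in \eqref{AK} for the rescaled equation, with $T=2$, evaluated at $\tilde v$. The restriction of $\mu$ to one cube is mapped by $v\mapsto\tilde v$ to a $q$-measure on $[0,1]^d$ with constant $C\delta^{d-1+q}$. By \eqref{grad}, and by Theorem \ref{Aver} summed over the cubes,
$$
\sup_v\int_0^2\|u_k^{n,v}\|_{H^{a_0}}^2\dif t\lesssim\eta^2,\qquad
\int\!\!\int_0^2\|u_k^{n,v}\|_{H^{a_1}}^2\dif t\,\mu(\dif v)\lesssim\eta^2\delta^{q-1}.
$$
Interpolation, Jensen's inequality and Fatou's lemma give
$$
\int A_k\,\dif\mu\lesssim\eta^2\delta^{-\vartheta(1-q)}.
$$
The right side is a power of $\ell$. As $\epsilon\to0$ and $\vartheta\to\kappa/(q(1-\alpha))$, its exponent tends to
$$
2(\alpha+\beta-1)-\kappa(1-q)/q=\alpha-\kappa/q>0.
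$$
We can thus fix the parameters so that $\int\cK_k\dif\mu$ decays geometrically in $k$. Consequently,
\begin{equation}\label{summ}
\sum_{k\ \rm large}\big(\cK_k(v)+\sqrt{\cK_k(v)}\big)<\infty\quad\hbox{for $\mu$-almost every }v.
\end{equation}

Fix such a $v\notin E^q$ and two solutions $X,Y$ starting from $x$, with difference $D$. Let $V$ be the total variation of $\tilde Z$ on $[0,2]$. Since $|\tilde b_t(z)+\tilde v|\lesssim1+|z|$, Gronwall's inequality gives $\sup_{[0,2]}(|\tilde X|\vee|\tilde Y|)\lesssim1+V$. Splitting the jumps at size $r$ shows that $\mP(V>r)\lesssim r^{-\alpha}$. So the probability that $|\tilde X|\vee|\tilde Y|$ reaches $R$ on $[0,2]$ is $O(R^{-\alpha})$, which is summable in $k$.

Apply Lemma \ref{Stab} with $t_0=1$ and $\Theta=3/2$. By \eqref{summ} and the Borel--Cantelli lemma, almost surely for all large $k$,
$$
|D_{2^{1-k}}|\leq\tfrac32|D_{2^{-k}}|\qquad\hbox{and}\qquad|D_{2^{-k}}|\leq2R\ell\leq2^{1-k}.
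$$
Iterating gives $|D_{2^{-k}}|\leq(3/2)^m2^{1-k-m}$ for every $m$. Hence $D_{2^{-k}}=0$ for all large $k$, and Step 1 gives $X=Y$.

\medskip
\emph{Step 3: the large jumps.} Some care is needed, because $y\mapsto y+\sigma_t(y)z$ may be degenerate for large $z$. Let $\pi$ be the sum of the point mass at $(0,x)$ and the image of
$$
\e^{-t-|y|}1_{|z|>r_0}\,\dif t\,\dif y\,\nu(\dif z)
\quad\hbox{under}\quad(t,y,z)\mapsto(t,y+\sigma_t(y)z).
$$
This finite measure does not depend on $v$. Combine Step 2, the measurability noted after Lemma \ref{Cpt}, and Fubini's theorem. For $\mu$-almost every $v$, the truncated equation is then pathwise unique from $\pi$-almost every $(t,y)$.

Fix such a $v$ and two solutions $X,Y$ of the full equation starting from $x$. Let $T_0=0$, and let $T_1<T_2<\cdots$ be the times of the large jumps. Suppose that $X=Y$ on $[0,T_n]$ and that the law of $(T_n,X_{T_n})$ is absolutely continuous with respect to $\pi$. Condition on $\sF_{T_n}$ and, for $t>T_n$, on $\{T_{n+1}>t\}$. By Girsanov's theorem for Poisson measures, the latter conditioning leaves the compensator of the small jumps unchanged. So $X$ and $Y$ solve the truncated equation on $[T_n,t]$. They agree there, and $X_t$ has a density by Lemma \ref{Kry}.

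It follows that $X=Y$ on $[0,T_{n+1}]$. By the compensation formula, the law of $(T_{n+1},X_{T_{n+1}-},\Delta Z_{T_{n+1}})$ is absolutely continuous with respect to $\dif t\,\dif y\,\nu(\dif z)$. This completes the induction, so $\mu(E_x)=0$. Frostman's lemma now gives $\dim E_x\leq d-1+q$ for every $q\in(\kappa/(\alpha\wedge(1-\alpha)),1)$.

Finally, let $\sigma=\mI$, let $v\notin E^q$, and suppose that $X_0$ has a density. Translations preserve absolute continuity, so the same induction shows that $X_{T_n}$ has a density conditionally on $T_n$. Only Step 1 is needed to restart the equation. Hence $E_{\rm ac}\subset E^q$ for every $q\in(\kappa/(1-\alpha),1)$, which gives the last assertion.
\end{proof}

\section{Sharpness}

Here $d\geq2$ and $\sigma=\mI$. If $\alpha<1$, we may again assume that $Z$ is the sum of its jumps, since a constant can be subtracted from $b$ at the end. Split the jumps at size $y\leq1/2$. The larger ones have rate $O(y^{-\alpha})$, the compensated smaller ones have variance $O(ty^{2-\alpha})$, and the remaining linear term has slope $O(y^{1-\alpha}\log(1/y))$. Therefore
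\begin{equation}\label{tail}
\mP\Big(\sup_{r\leq t}|Z_r|>y\Big)\lesssim ty^{-\alpha}\log(1/y).
\end{equation}

As in \cite{HR}, we use random shears that act on successive scales. Take $t_k\downarrow0$ and $r_k\to0$ with $r_k>0$, and let $I_k:=[t_{k+1},t_k)$. Put $i(k):=1$ for even $k$ and $i(k):=2$ for odd $k$. Let $\omega=(\omega_{k,m})$ be independent uniform variables on $[-1,1]$, independent of $(X_0,Z)$. Given deterministic profiles $f_{k,m}:I_k\times\R\to\R$, define
$$
b_t(x):=\sum_m\omega_{k,m}f_{k,m}(t,x_{i(k)})\,e_{i(k-1)},\qquad t\in I_k,\ k\geq k_0,
$$
and $b_t:=0$ at other times. Here $e_1,e_2$ are the first two coordinate vectors and $k_0$ is large. This field is divergence-free. For the profiles below, the following hold uniformly in $\omega$: the sum is locally finite, \eqref{C1} is satisfied, $b$ is Lipschitz in $x$ on each $I_k$, and $\|b_t\|_\infty\to0$ as $t\to0$.

Let $X^n,Y^n$ be the solutions with the Lipschitz drift $b1_{t\geq t_{n+1}}+v$, started from $X_0$ and $X_0+r_n(e_1+e_2)$. Put $D^n:=X^n-Y^n$. For $k\leq n$ and $i=i(k)$, let
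$$
c^n_{k,m}:=\int_{I_k}\big(f_{k,m}(t,X^{n,i}_t)-f_{k,m}(t,Y^{n,i}_t)\big)\dif t,\qquad
\Omega^n_k:=\big\{|D^{n,i}_{t_{k+1}}|\geq r_k\big\}.
$$
On $I_k$, the $i$-th coordinates of both solutions have the increments of $v_it+Z^i_t$, and their difference is constant. We call $v$ \emph{amplified} if there is an almost surely finite $k_1$, depending only on $(v,X_0,Z)$, such that
\begin{equation}\label{amp}
\sum_m(c^n_{k,m})^2\geq k^4r_{k-1}^2\quad\hbox{on }\Omega^n_k,\ \hbox{ whenever }k_1\leq k\leq n.
\end{equation}

\begin{lemma}\label{Casc}
Let $\mu$ be a $\sigma$-finite measure such that $\mu$-almost every $v$ is amplified. Then for almost every $\omega$, pathwise uniqueness with the law of $X_0$ as initial law fails for $\mu$-almost every $v$.
\end{lemma}

\begin{proof}
For $i'=i(k-1)$ we have
$$
D^{n,i'}_{t_k}=D^{n,i'}_{t_{k+1}}+\sum_m\omega_{k,m}c^n_{k,m}.
$$
The variables $D^n_{t_{k+1}}$, $c^n_{k,m}$ and $k_1$ are jointly independent of $(\omega_{k,m})_m$. By Ball's cube slicing theorem \cite{Ba}, a finite sum $\sum_mc_m\omega_{k,m}$ has a density bounded by $(2\sum_mc_m^2)^{-1/2}$. So \eqref{amp} implies
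$\mP(\Omega^n_k\setminus\Omega^n_{k-1},\,k_1\leq k)\leq2k^{-2}$. The event $\Omega^n_n$ is certain. Summing, we obtain for amplified $v$
$$
\mP(|D^n_{t_{k+1}}|<r_k)\leq\mP(k_1>k)+2/k,\qquad n\geq k.
$$
Consider the jointly measurable function
$$
p(\omega,v):=\inf_k\liminf_{n\to\infty}\mP\big(|D^n_{t_{k+1}}|<r_k\,\big|\,\omega\big).
$$
By Fatou's lemma, it has mean zero for each amplified $v$. By Fubini's theorem, for almost every $\omega$ it vanishes $\mu$-almost everywhere. But if pathwise uniqueness holds for $(\omega,v)$, Lemma \ref{Cpt} shows that $D^n_t\to0$ in probability for each $t$, and then $p(\omega,v)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Fix a smooth $\varphi:\R\to[0,1]$, equal to $1$ on $[-3,3]$ and vanishing outside $(-4,4)$. We use the following observation twice. If a function stays within distance $2$ of its initial value on an interval, then for some integer $m$ it stays where $\varphi(\cdot-m)=1$. A second function at distance at least $7$ from it stays where $\varphi(\cdot-m)=0$.

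\medskip
\emph{Step 1: shears that are constant along rays.} Let $\beta<1-\alpha$ and $X_0=0$. For small $t$ the ratio $X_t/t$ is close to $v$, so one drift can follow all $v$ at once. Choose $\gamma\in(1/(1-\beta),1/\alpha)$, and set
$$
t_k:=2^{-k},\qquad\ell_k:=t_k^\gamma,\qquad r_k:=7\ell_k.
$$
Divide $I_k$ into $k^7$ equal intervals $J$. The profiles, indexed by $J$ and $m\in\mathbb Z$, are
$$
f_{k,(J,m)}(t,y):=\frac{k^6\ell_k}{t_k}\,1_J(t)\,\varphi\Big(\frac{t_ky}{t\ell_k}-m\Big).
$$
They vary on the scale $\ell_k$, and their amplitude is $O(\ell_k^\beta)$ because $\gamma(1-\beta)>1$. So $b$ has the required properties.

On $I_k$ we have $X^{n,i}_t=v_it+Z^i_t+y_k$ for $i=i(k)$, where the displacement $y_k$ due to the earlier shears satisfies $|y_k|\lesssim\sum_{l>k}l^6\ell_l\lesssim k^6\ell_k$. Since $\gamma\alpha<1$, \eqref{tail} and the Borel--Cantelli lemma give $\sup_{t\leq t_k}|Z_t|\leq\ell_k/10$ for all large $k$. The oscillation of $t_k/t$ on $J$ is at most $2k^{-7}$. Hence the oscillation of $t_kX^{n,i}_t/(t\ell_k)$ on $J$ is at most $C/k+2/5$.

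On $\Omega^n_k$, the observation gives for each $J$ a coefficient equal to $k^6\ell_k|J|/t_k=\ell_k/(2k)$. The sum in \eqref{amp} is thus at least $k^5\ell_k^2/4$, which exceeds $k^4r_{k-1}^2$ for large $k$. Every $v$ is amplified, and Lemma \ref{Casc} proves (i) for $\alpha\leq1/2$.

\medskip
\emph{Step 2: shears that try a list of velocities.} Let $|X_0|\leq1/2$, and set
$$
t_k:=1/k,\qquad\ell_k:=2^{-k},\qquad\tau_k:=k^{-2}\ell_k^\alpha,\qquad
r_k:=\begin{cases}7\ell_k,&k\hbox{ even},\\ k^6\ell_k,&k\hbox{ odd}.\end{cases}
$$
Suppose that for large $k$ we are given sets $F_k\subset\R$ of cardinality
\begin{equation}\label{card}
1\leq N_k\leq k^{-21}\ell_k^{-(\kappa\wedge\alpha)}.
\end{equation}
We construct profiles for which $v$ is amplified whenever
\begin{equation}\label{net}
{\rm dist}(v_1,F_k)\leq\ell_k^{1-\alpha}\quad\hbox{for all large }k.
\end{equation}

For odd $k$, use the single profile $k^{-1}((-1)\vee y\wedge1)$. For large $k$, uniformly in $n\geq k$ and $\omega$, the second coordinates of both solutions stay in $[-1,1]$ on $I_k$. On $\Omega^n_k$ the coefficient then has modulus at least $k^{-1}|I_k|r_k\geq k^3\ell_k/2\geq k^2r_{k-1}$, as required.

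For even $k$, put $M_k:=\lfloor|I_k|/(\tau_kN_k)\rfloor$. By \eqref{card}, $M_k\geq\ell_k^{-\alpha}/(4N_k)\geq k$. Choose $M_kN_k$ disjoint intervals $J\subset I_k$ of length $\tau_k$. Label them with velocities $w_J\in F_k$, using each velocity $M_k$ times, and put
$$
f_{k,(J,m)}(t,y):=\ell_k^\beta\,1_J(t)\,\varphi\big((y-w_Jt)/\ell_k-m\big).
$$
Again $b$ has the required properties.

Under \eqref{net}, there are $M_k$ intervals with $|w_J-v_1|\tau_k\leq\ell_k$. Call such an interval good if $Z$ stays on it within $\ell_k$ of its initial value. These events are independent, and by \eqref{tail} each has probability $1-O(1/k)$. By Hoeffding's inequality and the Borel--Cantelli lemma, at least half of these intervals are good for all large even $k$. On $\Omega^n_k$, the observation gives a coefficient $\ell_k^\beta\tau_k$ for each good interval. So for large $k$ the sum in \eqref{amp} is at least
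$$
\tfrac12M_k\ell_k^{2\beta}\tau_k^2\geq\frac{\ell_k^{2-\kappa}}{8k^4N_k}
\geq\tfrac18k^{17}\ell_k^2\geq k^4r_{k-1}^2.
$$

\medskip
\emph{Step 3: the choice of $F_k$.} Let $\alpha>1/2$ and $\beta<\beta_*$, so that $(1-\alpha)^+<\kappa\wedge\alpha$. The interval $[-k,k]$ has an $\ell_k^{1-\alpha}$-net $F_k$ with $N_k\lesssim k\ell_k^{-(1-\alpha)^+}$. Then \eqref{card} holds, and every $v$ satisfies \eqref{net}. Lemma \ref{Casc} with $X_0=0$ completes the proof of (i).

In case (ii) we have $0<\kappa<\alpha\wedge(1-\alpha)$. Put $q:=\kappa/(1-\alpha)\in(0,1)$. Let $F\subset[0,1]$ be the symmetric Cantor set whose $n$-th generation consists of $2^n$ intervals of length $2^{-n/q}\e^{-\sqrt n}$. Take the first $n$ for which this length is at most $\ell_k^{1-\alpha}$, and let $F_k$ contain one point of each interval of that generation. Then $n$ is comparable to $k$ and $N_k=2^n\leq2\ell_k^{-\kappa}\e^{-c\sqrt k}$. So \eqref{card} holds, and \eqref{net} holds whenever $v_1\in F$.

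Let $\mu$ be the product of the natural probability measure on $F$ with Lebesgue measure on $[0,1]^{d-1}$. It is a $q'$-measure for every $q'<q$, so any set of full $\mu$-measure has dimension at least $d-1+q$. Apply Lemma \ref{Casc} twice, with $X_0=0$ and with $X_0$ uniform on $B_{1/2}$. For almost every $\omega$, the set $E_0\cap E_{\rm ac}$ has full $\mu$-measure. This proves (ii).
\end{proof}

\end{document}
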